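\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propos}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Gu}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\Po}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

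\title{Roots and flows of generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King proved that a generic measure-preserving transformation of a probability space has roots of all orders, and de la Rue and de Sam Lazaro proved that it embeds in a flow. We obtain the same conclusions for non-singular transformations, for isometries of $L_p$, of the Gurarij space and of the Urysohn space, for affine homeomorphisms of the Poulsen simplex, and for automorphisms of the hyperfinite $\mathrm{II}_1$ factor. They follow from an extension theorem for generic representations of locally compact abelian groups, which has a counterpart for amenable groups with a large centre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An old problem in ergodic theory asks which transformations are time-one maps of flows. Halmos \cite{Hal42} found ergodic transformations that do not even have a square root. Such examples are however exceptional in the sense of Baire category. Let $\Aut(\mu)$ be the Polish group of measure-preserving transformations of a standard atomless probability space, and call a property \emph{generic} if it holds on a comeagre set. King \cite{Kin00} showed that a generic element of $\Aut(\mu)$ has roots of all orders, and de la Rue and de Sam Lazaro strengthened this as follows.

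\begin{theo}[\cite{RS03}]\label{classical}
For a generic $g\in\Aut(\mu)$ there is a continuous homomorphism $\pi\colon\R\to\Aut(\mu)$ with $\pi(1)=g$.
\end{theo}

This is an instance of an extension problem. Given a group $\Gamma$, a subgroup $\Delta$ and a Polish group $G$, does a generic homomorphism $\Delta\to G$ extend to $\Gamma$? For $G=\Aut(\mu)$ much is known. Ageev \cite{Age03} extended a generic transformation to a free action of any countable abelian group containing $\Z$, Melleray \cite{Mel14} allowed $\Delta$ to be any finitely generated subgroup, and Ageev \cite{Age12} then treated all pairs of countable abelian groups. Tikhonov \cite{Tik06} solved the problem for $\Z^d\subseteq\R^d$, and Stepin and Eremenko \cite{SE04} showed that a generic transformation commutes with an infinite-dimensional torus.

For other groups $G$ the picture is much less complete. The unitary group is covered by the spectral theorem (see \cite{Eis10}). Rosendal \cite{Ros09} obtained generic roots for isometries of the rational Urysohn space and for measure-preserving homeomorphisms of the Cantor space, two groups with a comeagre conjugacy class. Carroy and Melleray \cite{CM26} have recently returned to the problem of generic roots in Polish groups, and related it to the divisibility of the closed group generated by a generic element.

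Our first aim is to prove Theorem~\ref{classical} for each of the following groups, with their usual Polish topologies:
\begin{enumerate}
\item[(i)] the group $\Aut^*(\mu)$ of non-singular transformations of $[0,1]$, the group of linear isometries of real or complex $L_p[0,1]$ for $1\le p<\infty$, and the groups of measure-preserving transformations of $[0,1]$ and of $\R$;
\item[(ii)] the group of linear isometries of the real Gurarij space $\Gu$;
\item[(iii)] the isometry group of the Urysohn space $\U$;
\item[(iv)] the group of affine homeomorphisms of the Poulsen simplex $\Po$;
\item[(v)] the automorphism group of the hyperfinite $\mathrm{II}_1$ factor $R$.
\end{enumerate}
We know of no earlier result, even on square roots, for $\Aut^*(\mu)$, for $L_p$ with $p\ne2$, or for the groups in (ii), (iv) and (v). We will see that in all these groups a generic element lies on continuum many one-parameter subgroups (Corollary~\ref{flows}), and that the closed group it generates is maximal abelian, extremely amenable, and a union of one-parameter subgroups (Corollary~\ref{centraliser}).

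Our second aim is to solve the extension problem in these groups for a wide class of pairs. Let $\Gamma$ be a second countable locally compact abelian group, and let $\Delta$ be a closed subgroup such that no $k\Delta$ with $k\ge1$ is relatively compact. We prove that a generic representation of $\Delta$ extends to a faithful representation of $\Gamma$, and moreover that the restriction map preserves Baire category (Theorem~\ref{abelian}, whose hypothesis is slightly weaker). In this generality the statement appears to be new even for $\Aut(\mu)$. Some hypothesis on the pair is needed, by the examples in \cite{Age12}. Theorem~\ref{amenable} is a version for countable amenable groups.

The idea is easiest to describe for non-singular transformations and $\Z\subseteq\R$. A Rokhlin tower with small boundary lets us approximate any flow by a flow $T$ which lies in a compact group, and in which every $T_s$ is a limit of powers of $T_1$. If $S$ is close to $T_1$, the suspension of $S$ is a flow that acts on the fibres by powers of $S$. After a change of coordinates in each fibre, the powers used at time $s$ are precisely those which approximate $T_s$. The suspension is then close to $T$, while its time-one map is the product of $S$ with the identity.

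Section~\ref{sec:towers} constructs the towers and the changes of coordinates. In Section~\ref{sec:absorbing} we isolate the one property of $G$ that is needed, namely that skew products with fibre group $G$ can be placed back inside $G$, and we verify it for the groups (i)--(v). The extension theorems are proved in Section~\ref{sec:generic}. The Baire category scheme used there comes from \cite{Kin00}, in the form developed by Melleray and Tsankov \cite{MT13}; actions with discrete spectrum also play a central part in \cite{Age12}.

\section{Towers and retractions}\label{sec:towers}

This section contains the measure-theoretic part of the argument. All locally compact groups are second countable, and abelian ones are written additively. For a locally compact group $\Gamma$ and a Polish group $G$, we let $\Hom(\Gamma,G)$ be the Polish space of continuous homomorphisms, or \emph{representations}, with the compact-open topology. The letter $\Omega$ denotes a standard atomless probability space, and $\Aut(\Omega)$ its group of measure-preserving transformations. Since all such spaces are isomorphic, we use whichever model is convenient. We write $\T=\R/\Z$ and $\K=\T^{\N}$.

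\begin{fact}[{\cite[\S\S9, 24]{HR63}, \cite[Lemma~1.1]{Mac52}}]\label{lca}
Let $\Gamma$ be a locally compact abelian group and $\Delta$ a closed subgroup.
\begin{enumerate}
\item Every compact subset of $\Gamma$ lies in an open compactly generated subgroup. If $\Gamma$ is compactly generated, it is of the form $\R^a\times\Z^b\times H$ with $H$ compact.
\item There is an injective continuous homomorphism $\Gamma\to\K$.
\item Every continuous homomorphism from $\Delta$ to $\K$ or to $\R$ extends continuously to $\Gamma$.
\item The map $\Gamma\to\Gamma/\Delta$ has a Borel section that sends compact sets to relatively compact sets.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{AEG94}]\label{free}
Every locally compact group has an essentially free measure-preserving action on $\Omega$.
\end{fact}

\subsection{Height functions}
We record a Rokhlin tower through the map that gives the position of a point in it.

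\begin{defin}
Let $\sigma\in\Hom(\Gamma,\Aut(\Omega))$, $K\subseteq\Gamma$ and $\eta>0$. A measurable map $t\colon\Omega\to\Gamma$ is a \emph{$(K,\eta)$-height function} for $\sigma$ if, for each $\gamma\in K$, the equality $t(\sigma_\gamma\omega)=\gamma\,t(\omega)$ holds outside a set of measure less than $\eta$.
\end{defin}

\begin{fact}[{\cite[II.\S2]{OW87}}]\label{ow}
A free measure-preserving action of a countable amenable group has a $(K,\eta)$-height function for every finite $K$ and every $\eta>0$.
\end{fact}

Indeed, there are disjoint towers $T_iW_i$ which cover most of $\Omega$ and whose $K$-boundaries have small total measure. In this form the statement is the measure-preserving case of the decomposition theorem of \cite[\S2]{Sci24}, applied to the tilings of \cite{DHZ19}. One sets $t=s$ on $sW_i$ for $s\in T_i$, and $t=1$ elsewhere.

For abelian groups we need height functions over rotations, and these can be written down directly.

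\begin{lemma}\label{rotation}
Let $\Gamma$ be locally compact abelian, $K\subseteq\Gamma$ compact and $\eta>0$. There is $\chi\in\Hom(\Gamma,\K)$ such that the action $\sigma_\gamma\omega=\omega+\chi(\gamma)$ on $\K$, with Haar measure, has a $(K,\eta)$-height function.
\end{lemma}
\begin{proof}
Let $\Gamma_0=\R^a\times\Z^b\times H$ be an open subgroup containing $K$. The set
\[
P=[0,n)^a\times\{0,\dots,n-1\}^b\times H
\]
tiles $\Gamma_0$ under the subgroup $\Lambda=n\Z^a\times n\Z^b\times\{0\}$. Take $n$ so large that, for every $\gamma\in K$, a uniformly distributed $s\in P$ satisfies $s+\gamma\in P$ with probability greater than $1-\eta$. Identify the compact group $B=\Gamma_0/\Lambda$ with a closed subgroup of $\K$, and extend the quotient map $\Gamma_0\to B$ to some $\chi\in\Hom(\Gamma,\K)$.

Subtracting from each $\omega\in\K$ a Borel representative of its coset modulo $B$ gives a map $q\colon\K\to B$ that commutes with translations by $B$. It therefore carries Haar measure to Haar measure. Let $t(\omega)$ be the element of $P$ that represents $q(\omega)$. Then $t$ is uniformly distributed on $P$, and $t(\omega+\chi(\gamma))=t(\omega)+\gamma$ whenever $t(\omega)+\gamma\in P$.
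\end{proof}

\subsection{Retractions onto large subgroups}

\begin{defin}
A closed subgroup $\Delta$ of a locally compact abelian group $\Gamma$ is \emph{large} if $k\Gamma\subseteq\overline{k\Delta}$ for every $k\ge1$ such that $\overline{k\Delta}$ is compact.
\end{defin}

For instance, $\Delta$ is large if it contains a closed copy of $\Z$ or of $\mathbb Q_p$, or if it is discrete and of unbounded exponent. In these cases no $\overline{k\Delta}$ is compact.

\begin{lemma}\label{large}
If $\Delta$ is large in $\Gamma$, then a generic $\chi\in\Hom(\Gamma,\K)$ satisfies
\begin{equation}\label{dense}
\chi(\Gamma)\subseteq\overline{\chi(\Delta)}.
\end{equation}
\end{lemma}
\begin{proof}
The characters of $\K$ are the finitely supported integer sequences $m$. By duality, \eqref{dense} holds if and only if every character $m\circ\chi$ that vanishes on $\Delta$ vanishes on $\Gamma$. For $m\neq 0$, let
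\[
A_m=\{\chi: m\circ\chi\text{ vanishes on }\Delta\}.
\]
This is a closed subgroup of the Polish group $\Hom(\Gamma,\K)=\widehat\Gamma^{\N}$, so it is open or nowhere dense. It suffices to show that if $A_m$ is open, then $m\circ\chi=0$ for all $\chi\in A_m$.

Let $k$ be the greatest common divisor of the entries of $m$, and write $k=\sum_i m_in_i$. The preimage of $A_m$ under the map $\xi\mapsto(n_i\xi)_i$ is the annihilator of $k\Delta$ in $\widehat\Gamma$. This annihilator is thus open, so $\overline{k\Delta}$ is compact and contains $k\Gamma$. Now if $\chi\in A_m$, the character $(m/k)\circ\chi$ vanishes on $k\Delta$, hence on $k\Gamma$. This says that $m\circ\chi=0$.
\end{proof}

There is no homomorphism $\R\to\Z$ fixing $\Z$, but there is a cocycle with this property, namely the one used to define suspensions and induced actions.

\begin{defin}
Let $\Delta$ be a closed subgroup of a locally compact group $\Gamma$. A \emph{retraction} of $\Gamma$ onto $\Delta$ consists of a Borel measure-preserving action of $\Gamma$ on $\Omega$, in which $\Delta$ acts trivially, and a Borel map $\kappa\colon\Gamma\times\Omega\to\Delta$ such that
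\begin{enumerate}
\item $\kappa(\gamma\gamma',\omega)=\kappa(\gamma,\gamma'\omega)\,\kappa(\gamma',\omega)$ for all $\gamma,\gamma',\omega$,
\item $\kappa(\delta,\omega)=\delta$ for all $\delta\in\Delta$ and all $\omega$,
\item $\kappa(K\times\Omega)$ is relatively compact for every compact $K\subseteq\Gamma$.
\end{enumerate}
\end{defin}

The next lemma provides the change of coordinates mentioned in the introduction.

\begin{lemma}\label{retraction}
Let $\Gamma$ be locally compact abelian and $\Delta$ a closed subgroup with $\Gamma/\Delta$ compactly generated. Let $\chi\in\Hom(\Gamma,\K)$ satisfy \eqref{dense}, and let $V$ be a neighbourhood of $0$ in $\K$. There is a retraction $\kappa$ of $\Gamma$ onto $\Delta$ such that
\[
\chi(\kappa(\gamma,\omega))-\chi(\gamma)\in V\qquad\text{for all }\gamma\in\Gamma,\ \omega\in\Omega.
\]
\end{lemma}
\begin{proof}
By Fact~\ref{lca}, $\Gamma/\Delta$ has a discrete cocompact subgroup that is free abelian. Let $\Delta'$ be its preimage in $\Gamma$. As $\Delta$ is open in $\Delta'$ with free quotient, there is a continuous homomorphism $r\colon\Delta'\to\Delta$ that fixes $\Delta$ pointwise. The group $B=\Gamma/\Delta'$ is compact, so there is a Borel section $s\colon B\to\Gamma$ with relatively compact range. The map
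\[
\kappa_0(\gamma,b)=r\bigl(\gamma+s(b)-s(\gamma+b)\bigr)
\]
satisfies (1)--(3) for the translation action of $\Gamma$ on $B$.

Let $C=\overline{\chi(\Delta)}$ and $u(\gamma,b)=\chi(\gamma)-\chi(\kappa_0(\gamma,b))$. This is a cocycle with values in $C$, by \eqref{dense}, and it vanishes for $\gamma\in\Delta$. Hence
\[
\gamma\cdot(b,c,z)=(\gamma+b,\ c+u(\gamma,b),\ z)
\]
defines a measure-preserving action on $\Omega=B\times C\times[0,1]$ in which $\Delta$ acts trivially.

Choose an open neighbourhood $V'$ of $0$ with $V'-V'\subseteq V$. Since $\chi(\Delta)$ is dense in the compact group $C$, there is a Borel map $\beta\colon C\to\Delta$ with finite range such that $\chi(\beta(c))-c\in V'$ for all $c$. For $\omega=(b,c,z)$, write $c'=c+u(\gamma,b)$ and define
\[
\kappa(\gamma,\omega)=\kappa_0(\gamma,b)+\beta(c')-\beta(c).
\]
We have added to $\kappa_0$ a coboundary that has finite range and vanishes on $\Delta$, so (1)--(3) still hold. Finally,
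\[
\chi(\kappa(\gamma,\omega))-\chi(\gamma)
=\bigl(\chi(\beta(c'))-c'\bigr)-\bigl(\chi(\beta(c))-c\bigr)\in V.\qedhere
\]
\end{proof}

\section{Groups that absorb their skew products}\label{sec:absorbing}

We now turn to the target groups. From here on, $G$ is a Polish group acting by isometries on a separable metric space $(M,d)$, and its topology is that of pointwise convergence on $M$.

Let $L_0(\Omega,G)$ be the group of measurable maps $\Omega\to G$, with the topology of convergence in measure. A pair $(f,\sigma)\in L_0(\Omega,G)\times\Aut(\Omega)$ defines the skew product $(\omega,x)\mapsto(\sigma\omega,f(\omega)x)$. Skew products compose according to the rule
\[
(f,\sigma)(f',\sigma')=\bigl((f\circ\sigma')f',\ \sigma\sigma'\bigr),
\]
and with the product topology they form a Polish group $W$, the measurable wreath product of $G$ (see \cite{Kec10,Iba17}). We identify elements of $G$ with constant maps. For $w=(f,\sigma)\in W$ and $x,y\in M$, set
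\[
D_w(x,y)=\esssup_{\omega}\,d(f(\omega)x,y).
\]

\begin{defin}\label{def:absorbing}
The group $G$ is \emph{absorbing} if for every finite $F\subseteq M$ and every $\eps>0$ there is a continuous injective homomorphism $\iota\colon W\to G$ such that
\begin{equation}\label{absorb}
d(\iota(w)x,y)\le D_w(x,y)+\eps\qquad\text{for all }w\in W\text{ and }x,y\in F.
\end{equation}
\end{defin}

Both sides of \eqref{absorb} are $1$-Lipschitz in $x$ and in $y$, so in an absorbing group we may also take $F$ compact. The following criterion will be used in all the examples.

\begin{lemma}\label{criterion}
Suppose that for all finite $F\subseteq M$ and $\eps>0$ there are a continuous injective homomorphism $\iota_0\colon W\to G$, a map $j\colon F\to M$ and an element $h\in G$ such that
\[
d(\iota_0(w)j(x),j(y))\le D_w(x,y)\quad\text{and}\quad d(hx,j(x))\le\eps/2
\]
for all $w\in W$ and $x,y\in F$. Then $G$ is absorbing.
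\end{lemma}
\begin{proof}
Put $\iota(w)=h^{-1}\iota_0(w)h$. Then $d(\iota(w)x,y)=d(\iota_0(w)hx,hy)\le D_w(x,y)+\eps$.
\end{proof}

Suppose that $M$ is a non-zero Banach space on which $G$ acts linearly, or a bounded metric space with at least two points. Then $W$ acts on $L_p(\Omega,M)$, for $1\le p<\infty$, by
\[
(w\xi)(\sigma\omega)=f(\omega)\xi(\omega),\qquad w=(f,\sigma).
\]
This action is isometric, and testing it on step functions shows that it is continuous and faithful. Writing $\bar x$ for the constant function with value $x$, we have
\begin{equation}\label{average}
d_{L_p}(w\bar x,\bar y)=\Bigl(\int d(f(\omega)x,y)^p\,d\omega\Bigr)^{1/p}\le D_w(x,y).
\end{equation}
To apply Lemma~\ref{criterion}, it remains to map $L_p(\Omega,M)$ back into $M$. For this we use the following universality and homogeneity results, in which $A(\Po)$ denotes the Banach space of continuous real affine functions on $\Po$.

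\begin{fact}\label{universal}\leavevmode
\begin{enumerate}
\item For every separable real Banach space $E$ there are a linear isometric embedding $e\colon E\to\Gu$ and a continuous homomorphism $\Theta\colon\Iso(E)\to\Iso(\Gu)$ between the linear isometry groups, with $\Theta(u)e=eu$ for all $u$ \cite{BY14}. Every linear isometric embedding of a finite-dimensional subspace of $\Gu$ into $\Gu$ is a pointwise limit of restrictions of elements of $\Iso(\Gu)$ \cite{KS13}.
\item For every separable metric space $E$ there are an isometric embedding $e\colon E\to\U$ and a continuous homomorphism $\Theta\colon\Iso(E)\to\Iso(\U)$ with $\Theta(u)e=eu$ for all $u$. Every isometry between finite subsets of $\U$ extends to an element of $\Iso(\U)$ \cite{Usp90}.
\item Every metrisable Choquet simplex with more than one point and with dense extreme points is affinely homeomorphic to $\Po$ \cite{LOS78}. Every unital linear isometric embedding of a finite-dimensional unital subspace of $A(\Po)$ into $A(\Po)$ is a pointwise limit of restrictions of maps induced by affine homeomorphisms of $\Po$ \cite{CT18,Lup18}.
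\end{enumerate}
\end{fact}

\begin{theo}\label{examples}
The groups \textup{(i)--(v)} of the introduction are absorbing.
\end{theo}
\begin{proof}
We fix $F$ and $\eps$ and check the hypotheses of Lemma~\ref{criterion}. In each case the first inequality will follow from \eqref{average}.

(i) Let $X$ be $[0,1]$ or $\R$, and $M=L_p(X)$. For the groups of transformations we take $p=1$. By the Banach--Lamperti theorem, the non-singular transformations, with the weak topology, are the positive surjective isometries of $L_1(X)$, with the strong operator topology. The measure-preserving ones are those that also preserve the $L_\infty$ norm. By Fubini's theorem, each of these two properties passes from the elements of $G$ to the elements of $W$ acting on $L_p(\Omega,M)=L_p(\Omega\times X)$.

Choose a finite partition of $X$ such that each $x\in F$ is within $\eps/4$ of a function that is constant on its pieces. For every piece $A$, the measure spaces $\Omega\times A$ and $A$ are isomorphic. These isomorphisms combine into an isomorphism $\Omega\times X\to X$, which induces an isometry $U\colon L_p(\Omega\times X)\to L_p(X)$. Set $\iota_0(w)=UwU^{-1}$ and $j(x)=U\bar x$. The isometry $j$ fixes the functions that are constant on the pieces, so we can take $h=1$.

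(ii) Let $M=\Gu$, and apply Fact~\ref{universal}(1) to $E=L_1(\Omega,\Gu)$. Set $\iota_0(w)=\Theta(w)$ and $j(x)=e(\bar x)$. The map $j$ is a linear isometric embedding, so the second half of that fact provides $h$.

(iii) Let $M=\U$, choose $r>\operatorname{diam}F$, and let $M'$ be $\U$ with the metric $\min(d,r)$. Apply Fact~\ref{universal}(2) to $E=L_1(\Omega,M')$, and define $\iota_0$ and $j$ as in (ii). The map $j$ is isometric on $F$, so it agrees there with some $h\in\Iso(\U)$.

(iv) Let $M=A(\Po)$ and $E=L_1(\Omega,M)$. Since $W$ fixes $\bar 1$, it acts continuously on the weak$^*$ compact metrisable space
\[
Q=\{\varphi\in E^*:\|\varphi\|=\varphi(\bar1)=1\}.
\]
Each measurable $q\colon\Omega\to\Po$ defines a point $\varphi_q\in Q$ by $\varphi_q(\xi)=\int\xi(\omega)(q(\omega))\,d\omega$. The map $q\mapsto\varphi_q$ is injective and $W$-equivariant, so the action on $Q$ is faithful.

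The shift-invariant probability measures on $Q^{\Z}$ form a metrisable Choquet simplex in which the ergodic measures are dense, so we may identify this simplex with $\Po$. The diagonal action of $W$ on $Q^\Z$ then gives a continuous injective homomorphism $\iota_0\colon W\to G$. The formula
\[
J(\xi)(m)=\int\psi_0(\xi)\,dm\bigl((\psi_n)_{n\in\Z}\bigr)
\]
defines a $W$-equivariant linear contraction $J\colon E\to A(\Po)$. The map $j(x)=J(\bar x)$ is unital. It is also isometric, as one sees by taking for $m$ the Dirac mass at the constant sequence $\varphi_q$, with $q$ constant. Fact~\ref{universal}(3) now provides $h$.

(v) Let $M=L_2(R)$. The group $W$ acts continuously and faithfully by trace-preserving automorphisms on $A=L_\infty(\Omega)\mathbin{\bar\otimes}R$, whose $L_2$ space is $L_2(\Omega,M)$. Let $N$ be the crossed product of the infinite tensor power of $A$ by the group of finitary permutations of the factors. This group is amenable, and it acts freely and ergodically on the centre $L_\infty(\Omega^\N)$ of the tensor power. Hence $N$ is an injective $\mathrm{II}_1$ factor with separable predual, and we may identify it with $R$ \cite{Con76}.

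The diagonal action of $W$ commutes with the permutations, so it extends to $N$ and defines $\iota_0$. Let $j(x)$ be $\bar x$, placed in the first tensor factor. Any two unital embeddings of a matrix algebra in $R$ are unitarily conjugate, and $R$ is generated by an increasing sequence of matrix algebras. Thus $j$ is a pointwise limit on $M$ of inner automorphisms, one of which serves as $h$.
\end{proof}

\section{Generic representations and their extensions}\label{sec:generic}

In this section $G$ is an absorbing group, for example one of the groups (i)--(v). For $\pi\in\Hom(\Gamma,G)$, the open sets
\[
N(\pi;K,F,\eps)=\Bigl\{\pi':\max_{\gamma\in K,\,x\in F}d(\pi'(\gamma)x,\pi(\gamma)x)<\eps\Bigr\},
\]
with $K\subseteq\Gamma$ compact, $F\subseteq M$ finite and $\eps>0$, form a neighbourhood basis at $\pi$.

\subsection{Approximation and category}
We first show that height functions allow any representation to be approximated by one that factors through a measure-preserving action.

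\begin{lemma}\label{approx}
Let $\Gamma$ be locally compact, and let $N(\pi;K,F,\eps)$ be given. There is $\eta>0$ with the following property. Whenever $\sigma\in\Hom(\Gamma,\Aut(\Omega))$ has a $(K,\eta)$-height function, there is a continuous homomorphism $\theta\colon\Aut(\Omega)\to G$ with $\theta\circ\sigma\in N(\pi;K,F,\eps)$.
\end{lemma}
\begin{proof}
Take $\iota$ as in Definition~\ref{def:absorbing} for the compact set $F\cup\pi(K)F$ and $\eps/3$. By continuity of $\iota$, there is $\eta>0$ such that $d(\iota(f,1)x,x)<\eps/3$ for all $x\in F$, whenever $f=1$ outside a set of measure less than $\eta$.

Given $\sigma$ and a $(K,\eta)$-height function $t$, put $u=(\pi\circ t,1)\in W$ and $\theta(\tau)=\iota\bigl(u(1,\tau)u^{-1}\bigr)$. For $\gamma\in K$ we have
\[
u(1,\sigma_\gamma)u^{-1}=(\pi(\gamma),\sigma_\gamma)(f_\gamma,1),
\qquad\text{where }
f_\gamma(\omega)=\pi\bigl(\gamma^{-1}t(\sigma_\gamma\omega)t(\omega)^{-1}\bigr),
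\]
and $f_\gamma=1$ outside a set of measure less than $\eta$. Therefore, for $x\in F$,
\[
d(\theta(\sigma_\gamma)x,\pi(\gamma)x)
\le d(\iota(f_\gamma,1)x,x)+d\bigl(\iota(\pi(\gamma),\sigma_\gamma)x,\pi(\gamma)x\bigr)
\le 2\eps/3.\qedhere
\]
\end{proof}

\begin{lemma}\label{faithful}
For every locally compact $\Gamma$, a generic $\pi\in\Hom(\Gamma,G)$ is faithful.
\end{lemma}
\begin{proof}
For compact $L\subseteq\Gamma\setminus\{1\}$ the condition $1\notin\pi(L)$ is open, so the faithful representations form a $G_\delta$ set. Given $N(\pi;K,F,\eps)$, take $\iota$ as in the previous proof and a free action $\sigma$ as in Fact~\ref{free}. Then $\gamma\mapsto\iota(\pi(\gamma),\sigma_\gamma)$ is faithful and belongs to this neighbourhood.
\end{proof}

The next proposition is the main step. Given a closed subgroup $\Delta$ of $\Gamma$, we denote by $\res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$ the restriction map.

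\begin{propos}\label{main}
Let $\Delta$ be a closed subgroup of a locally compact group $\Gamma$. Suppose that $\mathcal T\subseteq\Hom(\Gamma,G)$ has the following properties.
\begin{enumerate}
\item[(a)] For every closed subgroup $\Gamma'$ of $\Gamma$, the restrictions of the elements of $\mathcal T$ are dense in $\Hom(\Gamma',G)$.
\item[(b)] For all $T\in\mathcal T$, compact $K\subseteq\Gamma$, finite $F\subseteq M$ and $\eps>0$, there are a closed subgroup $\Gamma'\supseteq\Delta\cup K$ and a retraction $\kappa$ of $\Gamma'$ onto $\Delta$ such that
\[
d\bigl(T(\kappa(\gamma,\omega))x,T(\gamma)x\bigr)\le\eps\qquad(\gamma\in K,\ \omega\in\Omega,\ x\in F).
\]
\end{enumerate}
Then images and preimages of comeagre sets under $\res$ are comeagre. In particular, a generic representation of $\Delta$ in $G$ extends to a faithful representation of $\Gamma$.
\end{propos}
\begin{proof}
We first prove that $\res(O)$ is somewhere dense for every non-empty open set $O\subseteq\Hom(\Gamma,G)$. By (a), $O$ contains a set $N(T;K,F,3\eps)$ with $T\in\mathcal T$. Take $\Gamma'$ and $\kappa$ as in (b), let $\sigma$ be the underlying action of $\Gamma'$, and let $L\subseteq\Delta$ be the compact closure of $\kappa(K\times\Omega)$. We claim that
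\begin{equation}\label{claim}
N(\res T;L,F,\eps)\subseteq\overline{\res(O)}.
\end{equation}

Let $S$ belong to the left-hand side, and consider a neighbourhood $N(S;K',F',\eps')$ with $\eps'\le\eps$. By the cocycle identity,
\[
\gamma\longmapsto w_\gamma=\bigl(S(\kappa(\gamma,\cdot)),\sigma_\gamma\bigr)
\]
is a homomorphism $\Gamma'\to W$. It is Borel by Fubini's theorem, and Borel homomorphisms between Polish groups are continuous. For $\gamma\in K$ and $x\in F$, the choice of $S$ and condition (b) give
\[
D_{w_\gamma}(x,T(\gamma)x)\le2\eps.
\]
For $\delta\in\Delta$ we have $w_\delta=(S(\delta),1)$, and so $D_{w_\delta}(x,S(\delta)x)=0$ for every $x\in M$.

Take $\iota$ as in Definition~\ref{def:absorbing} for the compact set $F\cup F'\cup T(K)F\cup S(K')F'$ and $\eps'/2$. The representation $\pi'(\gamma)=\iota(w_\gamma)$ of $\Gamma'$ then satisfies
\[
\pi'\in N(T|_{\Gamma'};K,F,3\eps)\qquad\text{and}\qquad\pi'|_\Delta\in N(S;K',F',\eps').
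\]
These are open conditions on $\pi'$, so by (a) they also hold for the restriction of some $\pi\in\Hom(\Gamma,G)$. Then $\pi\in O$ and $\res\pi\in N(S;K',F',\eps')$, which proves \eqref{claim}.

It follows that the preimage of a closed nowhere dense set has empty interior. Hence preimages of meagre sets are meagre, and preimages of comeagre sets are comeagre. Now let $A\subseteq\Hom(\Gamma,G)$ be a dense $G_\delta$ set, and let $O'\subseteq\Hom(\Delta,G)$ be open and non-empty. By (a), the open set $\res^{-1}(O')$ is non-empty, so $A\cap\res^{-1}(O')$ is not meagre. Its image $\res(A)\cap O'$ is therefore not meagre either. Being analytic, $\res(A)$ has the Baire property, so it is comeagre. The last assertion follows from Lemma~\ref{faithful}.
\end{proof}

\subsection{The extension theorems}

\begin{theo}[extension for abelian groups]\label{abelian}
Let $G$ be absorbing, and let $\Delta$ be a large closed subgroup of a locally compact abelian group $\Gamma$. Then images and preimages of comeagre sets under $\res$ are comeagre, and a generic representation of $\Delta$ in $G$ extends to a faithful representation of $\Gamma$.
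\end{theo}
\begin{proof}
Let $\mathcal T$ consist of the representations $\rho\circ\chi$, where $\rho\in\Hom(\K,G)$ and $\chi\in\Hom(\Gamma,\K)$ satisfies \eqref{dense}. We check the hypotheses of Proposition~\ref{main}.

Let $\Gamma'$ be a closed subgroup. By Lemmas~\ref{rotation} and~\ref{approx}, the representations $\rho\circ\chi'$ with $\rho\in\Hom(\K,G)$ and $\chi'\in\Hom(\Gamma',\K)$ are dense in $\Hom(\Gamma',G)$. Each such $\chi'$ extends to $\Gamma$, and by Lemma~\ref{large} the extension is a limit of homomorphisms satisfying \eqref{dense}. Composition with $\rho$ is continuous, so (a) holds.

For (b), let $T=\rho\circ\chi\in\mathcal T$. Let $\Gamma'$ be the sum of $\Delta$ and an open compactly generated subgroup containing $K$. Apply Lemma~\ref{retraction} to $\Gamma'$, with
\[
V=\{v\in\K: d(\rho(v)x,x)<\eps\text{ for all }x\in F\}.
\]
The resulting retraction satisfies $T(\gamma)^{-1}T(\kappa(\gamma,\omega))\in\rho(V)$, which gives the required inequality.
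\end{proof}

With Fact~\ref{ow} in place of Lemma~\ref{rotation}, commutativity is only needed for the elements that are being adjoined.

\begin{theo}[extension for amenable groups]\label{amenable}
Let $G$ be absorbing and $\Gamma$ a countable amenable group. Suppose that $\Gamma=\Delta Z$, where $\Delta$ is a subgroup, $Z$ is a central subgroup, and $\Delta\cap Z$ is large in $Z$. Then the conclusions of Theorem~\ref{abelian} hold.
\end{theo}
\begin{proof}
A generic $\chi\in\Hom(Z,\K)=\widehat Z^{\N}$ is injective, because for $z\ne1$ the closed subgroup $\{\chi:\chi(z)=0\}$ constrains every coordinate and so is not open. By Lemma~\ref{large}, we can fix an injective $\chi$ with $\chi(Z)\subseteq\overline{\chi(\Delta\cap Z)}$. Then $\Gamma$ injects into the locally compact group
\[
(\Gamma\times\K)\big/\{(z,-\chi(z)):z\in Z\}.
\]
Applying Fact~\ref{free} to this group, we obtain a free action $\sigma$ of $\Gamma$ on $\Omega$ and some $\tau\in\Hom(\K,\Aut(\Omega))$ with $\sigma|_Z=\tau\circ\chi$.

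Let $\mathcal T$ consist of the representations $\theta\circ\sigma$, where $\theta\colon\Aut(\Omega)\to G$ is a continuous homomorphism. The restriction of $\sigma$ to any subgroup is free, so condition (a) of Proposition~\ref{main} follows from Fact~\ref{ow} and Lemma~\ref{approx}.

For (b), let $T=\theta\circ\sigma$ and $\rho=\theta\circ\tau$, and define $V$ as in the previous proof. Choose a subgroup $Z'\subseteq Z$, generated by $\Delta\cap Z$ and finitely many further elements, such that $\Gamma'=\Delta Z'$ contains $K$. Lemma~\ref{retraction} gives a retraction $\kappa$ of $Z'$ onto $\Delta\cap Z$. For $\delta\in\Delta$ and $z\in Z'$, let $\delta z$ act on its probability space as $z$ does, and set
\[
\kappa(\delta z,\omega)=\delta\,\kappa(z,\omega).
\]
This is well defined, since every $e\in\Delta\cap Z$ acts trivially and satisfies $\kappa(ez,\omega)=e\,\kappa(z,\omega)$. As $Z'$ is central, we get a retraction of $\Gamma'$ onto $\Delta$. For $\gamma=\delta z$ we have $T(\gamma)^{-1}T(\kappa(\gamma,\omega))=T(z^{-1}\kappa(z,\omega))\in\rho(V)$, which proves (b).
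\end{proof}

\subsection{The generic element}
When $\Delta=\Z^n$, one comeagre set works for all abelian groups $\Gamma$ at once.

\begin{corol}[roots and flows]\label{flows}
Let $G$ be absorbing and $n\ge1$. A generic representation of $\Z^n$ in $G$ extends to a faithful representation of every locally compact abelian group that contains $\Z^n$ as a closed subgroup. Moreover, a generic $g\in G$ is the time-one element of continuum many one-parameter subgroups, and has continuum many $k$-th roots for each $k\ge2$.
\end{corol}
\begin{proof}
By Theorem~\ref{abelian}, a generic representation of $\Z^n\times\{0\}$ extends to a faithful representation $\pi$ of $\R^n\times\K$. Suppose that $\Gamma$ contains $\Z^n$ as a closed subgroup. By Fact~\ref{lca}, the inclusion $\Z^n\to\R^n$ extends to some $\ell\in\Hom(\Gamma,\R^n)$, and there is $\chi\in\Hom(\Gamma,\K)$ with kernel $\Z^n$. The map $(\ell,\chi)$ is injective and sends $m\in\Z^n$ to $(m,0)$, so $\pi\circ(\ell,\chi)$ is a faithful extension.

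For $n=1$ and $g=\pi(1,0)$, the one-parameter subgroups $s\mapsto\pi(s,\,sm\bmod1)$, with $m\in\Z^\N$, are pairwise distinct and take the value $g$ at $1$. The elements $\pi(1/k,a)$ with $ka=0$ are pairwise distinct $k$-th roots of $g$.
\end{proof}

By Theorem~\ref{examples}, this proves Theorem~\ref{classical} for all the groups (i)--(v). In particular, a generic non-singular transformation embeds in a non-singular flow, and a generic surjective isometry of $L_p[0,1]$ or of $\Gu$ embeds in a $C_0$-group of isometries.

We finish by describing the centraliser $C(g)$ of a generic element. For $\Aut(\mu)$, the three assertions of Corollary~\ref{centraliser} are known from \cite{CS69}, \cite{Sol14} and \cite{GW05}, respectively. The first and third were proved for $\Iso(\U)$ in \cite{MT13}, whose method we follow, and the link between generic roots and divisibility is pointed out in \cite{CM26}.

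\begin{fact}[\cite{MT13}]\label{mt}\leavevmode
\begin{enumerate}
\item Let $\phi\colon Y\to Y'$ be a continuous map between Polish spaces, under which preimages of comeagre sets are comeagre. If $A\subseteq Y$ is comeagre, then $A\cap\phi^{-1}(y)$ is comeagre in $\phi^{-1}(y)$ for a generic $y\in Y'$.
\item In a Polish group, the elements $g$ such that $\overline{\langle g\rangle}$ is extremely amenable form a $G_\delta$ set.
\end{enumerate}
\end{fact}

\begin{corol}\label{centraliser}
Let $G$ be absorbing. For a generic $g\in G$,
\begin{enumerate}
\item $C(g)=\overline{\langle g\rangle}$,
\item every element of $C(g)$ lies on a one-parameter subgroup of $C(g)$, so that $C(g)$ is divisible and path connected,
\item $C(g)$ is extremely amenable.
\end{enumerate}
\end{corol}
\begin{proof}
Identify $\Hom(\Z^2,G)$ with the space of commuting pairs $(g,h)$. The condition $h\in\overline{\langle g\rangle}$ is $G_\delta$, and it holds on the dense set $\mathcal T$ from the proof of Theorem~\ref{abelian}, for $\Delta=\Z\times\{0\}$. By symmetry, $g\in\overline{\langle h\rangle}$ also holds generically. By Corollary~\ref{flows} and Theorem~\ref{abelian} for $\Delta=\{0\}\times\Z$, the element $h$ of a generic pair lies on a one-parameter subgroup. This subgroup commutes with $h$, and hence with $g$.

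The fibre over $g$ of the map $(g,h)\mapsto g$ is $C(g)$. By Fact~\ref{mt}(1), for a generic $g$ there are thus comeagrely many $h\in C(g)$ which belong to $\overline{\langle g\rangle}$ and lie on a one-parameter subgroup of $C(g)$. A comeagre subgroup of a Polish group is the whole group, which gives (1). In particular $C(g)$ is abelian, so the union of its one-parameter subgroups is a subgroup, and (2) follows in the same way.

For (3), recall that $L_0(\Omega,\K)\cong L_0(\Omega,\T)$ is extremely amenable \cite{Gla98}. Its topological generators are dense. Indeed, the elements having a multiple in a given non-empty open set form an open set, which is dense by Kronecker's theorem applied to step functions, and Baire's theorem applies. Now the elements $\rho(a)$, with $\rho\in\Hom(\K,G)$ and $a\in\K$, are dense in $G$ by Lemmas~\ref{rotation} and~\ref{approx}. Given such an element, take $\iota$ as in Definition~\ref{def:absorbing} for $F\cup\rho(a)F$ and $\eps/2$. Then $\Phi(f)=\iota(\rho\circ f,1)$ defines a continuous homomorphism $L_0(\Omega,\K)\to G$. If $f$ is a topological generator sufficiently close to the constant $a$, then $\Phi(f)$ is within $\eps$ of $\rho(a)$ on $F$. The group $\overline{\langle\Phi(f)\rangle}$ is the closure of the range of $\Phi$, so it is extremely amenable. We conclude by (1) and Fact~\ref{mt}(2).
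\end{proof}

Our argument uses the fact that changing a skew product on a set of small measure is a small perturbation. We do not see a substitute for this in the point-norm topology of a C$^*$-algebra, and so we leave the following open.

\begin{question}
Does a generic automorphism of the Jiang--Su algebra, or of the Cuntz algebra $\mathcal O_2$, embed in a flow?
\end{question}

\end{document}
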